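\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assp}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\WW}{\mathbb W}
\newcommand{\F}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\vk}{\varkappa}

\begin{document}
\title[Equivalence theorems for numerical time averages]{Equivalence theorems for the limit behaviors of numerical discretizations of Markov processes}
\author{Claude}
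\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for discretizations of a Markov process to inherit its long-time limit theorems. Suppose that the process satisfies the Donsker--Varadhan large deviation principle from every initial state, with one rate function. Then a discretization that is consistent on bounded time intervals satisfies the same principle if and only if it is stable. The discretization need not be contractive, ergodic or Markovian, and the step-size and the time horizon are not tied to each other. We apply this to the two-dimensional Navier--Stokes equations at any viscosity, forced in as few as four modes. A full discretization, with Gaussian or coin-tossing increments, has the exact rate function, and its cumulant generating function converges with error $O(\tau^{1/2}|\log\tau|+N^{-1})$. The central limit theorem behaves differently. On a compact state space, it is inherited on the full range of horizons if and only if the Poisson equation has Lipschitz sub- and supersolutions.
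\end{abstract}

\maketitle

\section{Introduction}

The long-time statistics of a Markov process $\{X_t\}_{t\ge0}$ are recorded by its occupation measure $L_T=\frac1T\int_0^T\delta_{X_t}\dd t$. Three limit theorems describe this measure. The law of large numbers (LLN) says that $L_T(f)$ tends to the ergodic limit $\mu(f)$. The central limit theorem (CLT) describes fluctuations of size $T^{-1/2}$. The large deviation principle (LDP) of Donsker and Varadhan \cite{DV},
\[
\PP(L_T\approx\nu)\approx e^{-TI(\nu)},
\]
gives the probability of errors of size one, and hence of rare events. In computations $X$ is replaced by a discretization. Which discretizations inherit these theorems?

Chen, Dang, Hong and Song \cite{CDHS} asked for criteria valid for general Markov processes. They proved the strong LLN and the CLT when the process and the scheme both contract in mean square and stay close for all time. Such hypotheses are not available for chaotic systems. Other approaches use smooth solutions of the Poisson equation \cite{MST}, or prove that the scheme itself mixes \cite{GM}.

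Less is known about the LDP. Chen, Hong, Jin and Sun \cite[Section 7]{CHJS}, who treated a linear Schr\"odinger equation, asked which discretizations reproduce a rate function, and how the approximations converge. The results in \cite{CCHJ} concern the small noise limit. For the long-time problem, Ferr\'e and Stoltz \cite{FS} expanded the numerical Feynman--Kac eigenvalue for elliptic diffusions on a torus. The closest work is the recent preprint \cite{BEM}. It shows that the backward Euler--Maruyama method preserves the rate function of bounded Lipschitz observables, for stochastic ordinary differential equations (SODEs) with strongly dissipative drift and bounded, uniformly elliptic noise. We know of no such result for a nonlinear stochastic partial differential equation.

This paper treats general processes and general schemes. If $X$ satisfies the LDP from every initial state with the same rate function, then for consistent schemes
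\[
\text{the LDP is inherited}\quad\Longleftrightarrow\quad\text{the scheme is stable};
\]
see Theorem \ref{thm:LDP}. This has the form of the Lax--Richtmyer theorem \cite{LR}. Consistency is convergence in law on bounded time intervals, with no rate. Stability follows from one exponential moment bound. The hypothesis on $X$ cannot be dropped (Theorem \ref{thm:bounds}), and it can fail under the contraction assumption of \cite{CDHS}. Theorem \ref{thm:order} turns a finite-time error bound into an error bound of the same order for the cumulant generating function. For the CLT, with local error $\delta$ and on a compact state space, Theorem \ref{thm:CLT} shows that
\[
\text{the CLT is inherited for all }1\ll T\ll\delta^{-2}\quad\Longleftrightarrow\quad u_--Pu_-\le f-\mu(f)\le u_+-Pu_+
\]
for some Lipschitz functions $u_\pm$. Lipschitz solutions of the Poisson equation, and the Wasserstein contraction that produces them, are familiar sufficient conditions for robustness \cite{Hof,RS}. The new point is necessity.

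The proof of the LDP uses no spectral theory. For each initial state we extract from the exact LDP one inequality at one finite time. Such an inequality survives small changes of the state and of the dynamics, so finitely many of them serve a whole compact set. We then multiply them along the numerical path, over blocks of state-dependent length. The passage from pointwise to uniform information is modeled on Oxtoby's theorem \cite{Ox}, and the concatenation on the subadditive method of Bahadur and Zabell \cite{BZ}.

Our main application is the two-dimensional Navier--Stokes system with the degenerate forcing of Hairer and Mattingly \cite{HM}. Its LDP was proved by Nersesyan, Peng and Xu \cite{NPX}. Theorem \ref{thm:NS} transfers it to a full discretization, with constant or decreasing steps, and gives an order of convergence. The increments may take only two values, so Malliavin calculus and Girsanov's theorem are unavailable for the scheme.

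Section \ref{sec:pre} fixes the setting. Section \ref{sec:main} states the results and the applications. Sections \ref{sec:LDP} and \ref{sec:CLT} contain the proofs for the LDP and for the CLT. The estimates for the Navier--Stokes system are in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Settings}
Let $(E,d)$ be a Polish space, and give the set $\cP(E)$ of probability measures the weak topology. An \emph{observable} is a bounded Lipschitz map $f:E\to\RR^m$, for some $m\ge1$. For a path $Z$ put
\[
L_t(Z)=\frac1t\int_0^t\delta_{Z_s}\dd s,\qquad A_t(Z)=\frac1t\int_0^tf(Z_s)\dd s .
\]
We write $L_t$ and $A_t$ when $Z=X$. Filtrations satisfy the usual conditions. The constant $C$ may change from line to line.

Random elements $\zeta_k$ satisfy the LDP with speed $T_k$ and lower semicontinuous rate function $I$ if, for open $G$ and closed $F$,
\[
\liminf_{k}\frac1{T_k}\log\PP(\zeta_k\in G)\ge-\inf_GI,\qquad
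\limsup_{k}\frac1{T_k}\log\PP(\zeta_k\in F)\le-\inf_FI .
\]
The rate function is \emph{good} if its level sets are compact. We refer to \cite{DZ} for the general theory.

\subsection{Large deviations of time-homogeneous Markov processes}
The first assumption is in force whenever $X$ is mentioned.

\begin{assp}\label{a1}
Under $\PP_x$, $x\in E$, the process $X$ is time-homogeneous and strong Markov, with continuous paths and $X_0=x$. For each observable $f$, each $t>0$ and each $g\in C(\RR^m)$, the map $x\mapsto\E_xg(A_t)$ is continuous.
\end{assp}

\begin{assp}\label{a2}
There is a good rate function $I$ on $\cP(E)$ such that, for each $x\in E$, the measures $L_t$ satisfy the LDP under $\PP_x$ as $t\to\infty$, with speed $t$ and rate function $I$.
\end{assp}

No uniformity in $x$ is required. Assumption \ref{a2} is known for many systems; see \cite{Wu,NPX} and the references there. Even when it fails, each observable has the lower semicontinuous local exponents
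\[
J_x(a)=-\lim_{r\downarrow0}\limsup_{t\to\infty}\frac1t\log\PP_x(|A_t-a|<r),\qquad a\in\RR^m .
\]
We set $J^-=\inf_xJ_x$ and $J^+=\sup_xJ_x$. A star denotes the Legendre transform, so $J^{**}$ is the closed convex hull of $J$.

\section{Main results and applications}\label{sec:main}

\subsection{Conditions and main results}
An \emph{approximating sequence} consists of horizons $T_k\to\infty$ and adapted $E$-valued processes $Y^k$, with arbitrary initial laws. Each $Y^k$ has a time set $\TT_k$. Either $\TT_k$ is a grid $0=t_0<t_1<\cdots\to\infty$ and $Y^k$ is constant on each $[t_n,t_{n+1})$, or $\TT_k=[0,\infty)$ and $Y^k$ is right-continuous. Write $L^k=L_{T_k}(Y^k)$ and $A^k=A_{T_k}(Y^k)$.

\begin{defn}\label{def}
The sequence is \emph{consistent} if there are burn-in times $b_k\in\TT_k$, $b_k=o(T_k)$, with the following two properties. First, the mesh of $\TT_k\cap[b_k,\infty)$ tends to $0$. Second, for each compact $K$, observable $f$, $t>0$ and $g\in C(\RR^m)$, there are numbers $\e_k\to0$ such that
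\begin{equation}\label{cons}
\Big|\E\big[g\big(A_t(Y^k_{\sigma+\cdot})\big)\,\big|\,\F_\sigma\big]-\E_{Y^k_\sigma}g(A_t)\Big|\le\e_k\quad\text{a.s. on }\{\sigma<\infty,\ Y^k_\sigma\in K\},
\end{equation}
for all stopping times $\sigma\ge b_k$ with values in $\TT_k\cup\{\infty\}$.

The sequence is \emph{stable} if, for all $\eta,M>0$, there is a compact $K\subset E$ with
\begin{equation}\label{stab}
\limsup_{k\to\infty}\frac1{T_k}\log\PP\big(L^k(E\setminus K)>\eta\big)\le-M .
\end{equation}
\end{defn}

For a Markov scheme, \eqref{cons} is convergence in law of finite-time averages, uniformly for initial states in compact sets. The process $X$ itself is consistent. Stability follows from a bound $\E\exp\int_0^{T_k}\Psi(Y^k_s)\dd s\le e^{CT_k}$, where $\Psi:E\to[0,\infty]$ has compact level sets.

\begin{theorem}\label{thm:LDP}
Let Assumption \ref{a2} hold, and let $(Y^k,T_k)$ be consistent. Then $L^k$ satisfies the LDP with speed $T_k$ and rate function $I$ if and only if $(Y^k,T_k)$ is stable.
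\end{theorem}

The next result does not use Assumption \ref{a2}. It shows that the only obstruction to inheritance is dependence on the initial state.

\begin{theorem}\label{thm:bounds}
Let $f$ be an observable.
\begin{itemize}
\item[(i)] For every consistent and stable sequence, $A^k$ satisfies the large deviation upper bound with $(J^-)^{**}$ and the lower bound with $(J^+)^{**}$. In particular, if $J_x=J$ for all $x$, then $A^k$ satisfies the LDP with rate function $J^{**}$.
\item[(ii)] Suppose that $X$ is stable from every initial state, along every sequence of horizons. If $J_y(a)<J_x(a)$ for some $x,y,a$, then some consistent and stable sequence, with $Y^k_0=x$ and $b_k=0$, violates the upper bound with $J_x$.
\end{itemize}
\end{theorem}

\begin{rem}[Strong LLN]\label{rem:LLN}
Let Assumption \ref{a2} hold, with $I$ vanishing only at $\mu$. Let $Y^\Delta$ be a scheme that is consistent and stable along all sequences $|\Delta_k|\to0$, $T_k\to\infty$. Given $r>0$, there are $c,\Delta_0,T_0>0$ such that
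\[
\PP\big(|A_T(Y^\Delta)-\mu(f)|\ge r\big)\le e^{-cT}\qquad\text{for }|\Delta|\le\Delta_0,\ T\ge T_0 .
\]
Otherwise some sequence would violate the upper bound in Theorem \ref{thm:LDP}. By the Borel--Cantelli lemma, $\limsup_{T}|A_T(Y^\Delta)-\mu(f)|\le r$ a.s. for $|\Delta|\le\Delta_0$. This is the iterated-limit law of \cite{CDHS} for bounded observables, without any ergodicity of the scheme.
\end{rem}

We turn to orders of convergence. Let $V:E\to\RR$ be bounded and measurable. Let $Y$ be a time-homogeneous Markov scheme on $E^\Delta\subset E$ with constant step, and let $\ell\in[1,2]$ be a grid time. Define
\[
\fP\varphi(x)=\E_x\Big[e^{\int_0^\ell V(X_s)\dd s}\varphi(X_\ell)\Big],\qquad
\fQ\varphi(x)=\E_x\Big[e^{\int_0^\ell V(Y_s)\dd s}\varphi(Y_\ell)\Big].
\]

\begin{theorem}\label{thm:order}
Let $\Lambda\in\RR$, $C_0\ge1$ and $\delta>0$. Suppose that functions $h\ge0$, $\cW\ge1$ and a set $B\subset E^\Delta$ satisfy, on $E^\Delta$:
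\begin{itemize}
\item[(a)] $\fP h=e^{\ell\Lambda}h$ and $h\le C_0\cW^{1/2}$, while $h\ge1/C_0$ and $\cW\le C_0$ on $B$;
\item[(b)] $\fQ\cW\le\frac12e^{\ell\Lambda}\cW+C_0\mathbf 1_B$;
\item[(c)] $|\fQ h-\fP h|\le\delta\cW$.
\end{itemize}
There are $\delta_0,C>0$, depending only on $C_0$ and $\Lambda$, such that for $\delta\le\delta_0$ and $x\in B$,
\[
\limsup_{T\to\infty}\Big|\frac1T\log\E_x\exp\int_0^TV(Y_s)\dd s-\Lambda\Big|\le C\delta .
\]
\end{theorem}

For the CLT we observe the process at integer times. Let $(E,d)$ be compact. Let $P$ be a Feller kernel with a unique invariant measure $\mu$, and let $f\in C(E)$ have $\mu(f)=0$. Denote the Wasserstein distance by $\WW_1$. The \emph{local error} of an adapted sequence $(Y_n)_{0\le n\le T}$ is
\[
\delta=\frac1T\sum_{n<T}\E\,\WW_1\big(\operatorname{Law}(Y_{n+1}|\F_n),P(Y_n,\cdot)\big).
\]
Call $(Y^k,T_k)$ \emph{admissible} if $T_k\to\infty$ and $\delta_k^2T_k\to0$. Put $S_k=\sum_{n<T_k}f(Y^k_n)$.

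\begin{theorem}\label{thm:CLT}
The following statements are equivalent.
\begin{itemize}
\item[(i)] There is $v^2\ge0$ such that $S_k/\sqrt{T_k}$ converges in law to $\mathcal N(0,v^2)$ for every admissible sequence.
\item[(ii)] $S_k/\sqrt{T_k}$ is tight for every admissible sequence.
\item[(iii)] There is $C$ such that $|\nu(f)|\le C\,\WW_1(\nu,\nu P)$ for all $\nu\in\cP(E)$.
\item[(iv)] There are Lipschitz functions $u_\pm$ with $u_--Pu_-\le f\le u_+-Pu_+$.
\end{itemize}
If $\mu$ has full support, they hold if and only if $u-Pu=f$ has a Lipschitz solution.
\end{theorem}

The metric is arbitrary. The choice $d^\gamma$ gives H\"older solutions, and a strong error $\tau^\alpha$ then gives the range $T\ll\tau^{-2\alpha\gamma}$, which corresponds to the range in \cite{CDHS}. Fast mixing does not imply (iv). On the circle $\RR/\mathbb Z$, let $P\varphi(x)=\frac12\varphi(4x)+\frac12\int\varphi$ and $f(x)=\cos2\pi x$. This chain is uniformly ergodic. Its Poisson solution $\sum_{n\ge0}2^{-n}\cos(2\pi4^nx)$ is not Lipschitz, so (i) fails for the usual metric.

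\begin{rem}[Scope]
Theorem \ref{thm:LDP} concerns the joint limit. It does not assert an LDP at a fixed step-size. Theorem \ref{thm:CLT} is proved only for compact state spaces.
\end{rem}

\subsection{Applications}

\subsubsection{SODEs}
For an SODE satisfying Assumption \ref{a2}, Theorem \ref{thm:LDP} reduces the analysis of any convergent method to an exponential moment bound. Mean-square contraction cannot replace Assumption \ref{a2}. Consider
\[
\dd X_t=-X_t\,\dd t+\tanh(X_t)\,\dd W_t,\qquad X_0=1 .
\]
All moments are bounded, and two solutions satisfy $\E|X^x_t-X^y_t|^2\le e^{-t}|x-y|^2$. Let $f(x)=\min(\max(-x,0),1)$. Since $X$ stays positive, $A_t=0$ a.s., and $J_1(a)=\infty$ for $a\neq0$.

The first Euler--Maruyama step lands in $D=[-\frac74,-\frac54]$ with probability at least $e^{-C/\tau}$. From any point of $D$, the scheme stays in $(-2,-1)$ up to time $\tau\lceil1/\tau\rceil$, and is then in $D$, with probability at least $p>0$. This holds for all small $\tau$, by the support theorem and finite-time convergence. Hence, if $\tau_k\to0$ and $\tau_kT_k\to\infty$,
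\[
\liminf_k\frac1{T_k}\log\PP\big(A^k\ge\tfrac12\big)\ge\log p>-\infty .
\]
So the standard scheme does not inherit the LDP.

Pathwise contraction is different. Suppose that $d(X^x_t,X^y_t)$ is bounded by a deterministic function tending to $0$, as in the additive noise examples of \cite{CDHS}. Then $J_x$ does not depend on $x$, and Theorem \ref{thm:bounds}(i) applies however degenerate the noise is.

\subsubsection{The Navier--Stokes equations}
Let $H$ be the space of mean-zero, divergence-free, square integrable vector fields on $\RR^2/2\pi\mathbb Z^2$. Let $\|\cdot\|$ be its norm, and let $H^s$ be the associated Sobolev spaces, with norms $\|u\|_s=\|(-\Delta)^{s/2}u\|$. Define $B(u,v)$ as the mean-zero, divergence-free field whose curl is $u\cdot\nabla\operatorname{curl}v$. Then $B(u,u)$ is the Leray projection of $u\cdot\nabla u$. For a viscosity $\vk>0$, consider
\begin{equation}\label{NS}
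\dd u=\big(\vk\Delta u-B(u,u)\big)\dd t+Q\,\dd W,\qquad QW=\sum_{l\in\mathcal K}q_lW_le_l .
\end{equation}
Here $e_l$ is the real trigonometric basis, $q_l\ne0$, and the $W_l$ are independent Brownian motions. We assume that $\mathcal K\subset\mathbb Z^2\setminus\{0\}$ is finite and symmetric, generates $\mathbb Z^2$, and contains two non-parallel vectors of different lengths. An example is $\{\pm(1,0),\pm(1,1)\}$.

We use the following results of \cite[Theorems 1.1 and 1.2, Proposition 3.2]{NPX}.
\begin{itemize}
\item[(Ea)] From every point of $H$, the occupation measures of \eqref{NS} satisfy the LDP in $\cP(H)$, with the same good rate function $I$.
\item[(Eb)] Let $V\in C^1_b(H)$ and $\fP_t\varphi(x)=\E_x[e^{\int_0^tV(u(s))\dd s}\varphi(u(t))]$. There are a number $\Lambda(V)$ and a continuous function $h\not\equiv0$ of polynomial growth on $H$ such that $\fP_th=e^{t\Lambda(V)}h$. Moreover, $e^{-t\Lambda(V)}\fP_t1\to h$ uniformly on balls of $H$.
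\item[(Ec)] For each $\gamma>0$, the derivative of $\fP_t1$ at $x\in H^1$ in the direction $y\in H^1$ is at most $C_\gamma e^{\gamma\|x\|_1^2}\|y\|_1$ times the supremum of $\fP_t1$ over a fixed ball of $H^2$, for all $t\ge0$.
\end{itemize}
The function $h$ is strictly positive, by the irreducibility of \eqref{NS} \cite[(1.4)]{NPX}.

Let $\Pi_N$ be the projection onto the space $H_N$ of modes $|l|\le N$. Take non-increasing steps $\tau_n=t_n-t_{n-1}\le\frac12$ and non-decreasing levels $N_n$, with $H_{N_0}$ containing the forced modes. The linearly implicit scheme is
\begin{equation}\label{scheme}
u_{n+1}=u_n+\tau_{n+1}\big(\vk\Delta u_{n+1}-\Pi_{N_{n+1}}B(u_n,u_{n+1})\big)+\sqrt{\tau_{n+1}}\,Q\xi_{n+1},
\end{equation}
with $u_{n+1}\in H_{N_{n+1}}$ and $u_0=\Pi_{N_0}x$. The coordinates of the $\xi_n$ are independent copies of one centered sub-Gaussian variable of variance one. Gaussian variables and random signs are both allowed. Since $\langle B(u,v),\Delta v\rangle=0$, each step has a unique solution. Put $Y_t=u_n$ on $[t_n,t_{n+1})$.

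\begin{theorem}\label{thm:NS}
Let $\vk>0$ and $x\in H^1$.
\begin{itemize}
\item[(i)] For constant $\tau$ and $N$, the measures $L_T(Y)$ satisfy the LDP in $\cP(H^1)$, with speed $T$ and rate function $I$, along every sequence with $\tau\to0$, $N\to\infty$ and $T\to\infty$.
\item[(ii)] If $\tau_n\downarrow0$, $\sum\tau_n=\infty$ and $N_n\uparrow\infty$, then $L_T(Y)$ satisfies the same LDP as $T\to\infty$.
\item[(iii)] Let $V\in C^1_b(H)$. There is $C$ such that, for all sufficiently small constant $\tau$ and $N^{-1}$,
\[
\limsup_{T\to\infty}\Big|\frac1T\log\E\exp\int_0^TV(Y_s)\dd s-\Lambda(V)\Big|\le C\big(\tau^{1/2}|\log\tau|+N^{-1}\big).
\]
\end{itemize}
\end{theorem}

Part (ii) concerns a single run of a decreasing step algorithm of the type introduced in \cite{LP}. Zeros of $I$ are invariant measures, by the argument of \cite{DV}, and the invariant measure is unique \cite{HM}. Thus Remark \ref{rem:LLN} also applies to \eqref{scheme}.

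\section{Proof of the numerical LDP}\label{sec:LDP}

\subsection{Products over blocks}
Fix an observable $f$, a compact set $K$, and weights $p_1,\dots,p_n>0$ with sum one. Split $[0,T_k)$ into consecutive intervals $D_1,\dots,D_n$ of lengths $p_iT_k$. A \emph{test} is a pair $(t,g)$, with $t>0$ and $g:\RR^m\to[0,\infty)$ continuous.

\begin{lemma}\label{lem:block}
Let $(Y^k,T_k)$ be consistent. Suppose that for each $i\le n$ and each $x\in K$ we are given a test $(t,g)$ with $\E_xg(A_t)>1$. Then, for large $k$, there are disjoint random intervals $[\sigma_j,\sigma_j+\ell_j)$, with $\sigma_j<T_k$, and functions $g_j$ with the following properties.
\begin{itemize}
\item[(i)] If $\sigma_j\in D_i$, then $(\ell_j,g_j)$ is one of the tests given for the index $i$.
\item[(ii)] Let $U_i$ be the union of the intervals that start in $D_i$. There are deterministic numbers $r_k=o(T_k)$ such that
\[
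|U_i|\le p_iT_k+r_k,\qquad\sum_{i\le n}|U_i\triangle D_i|\le T_kL^k(E\setminus K)+r_k .
\]
\item[(iii)] The product $Z=\prod_jg_j\big(A_{\ell_j}(Y^k_{\sigma_j+\cdot})\big)$ satisfies $\E Z\ge1$.
\end{itemize}
If instead $\E_xg(A_t)<1$ for all the given tests, the same holds with $\E Z\le1$.
\end{lemma}

\begin{proof}
By Assumption \ref{a1}, each strict inequality persists, with a positive margin, on a neighborhood of $x$. Cover $K$ by finitely many such neighborhoods. For each $i$ we obtain a Borel rule that assigns to $y\in K$ one of finitely many tests, with $\E_yg(A_t)\ge1+\e$ for a fixed $\e>0$. Let $t_-$ and $t_+$ be the smallest and the largest duration of these tests.

Let $\sigma_1$ be the first time in $\TT_k\cap[b_k,\infty)$ at which $Y^k\in K$. If $\sigma_j\in D_i$, let $(\ell_j,g_j)$ be the test that the $i$th rule assigns to $Y^k_{\sigma_j}$. Then let $\sigma_{j+1}$ be the first time in $\TT_k\cap[\sigma_j+\ell_j,\infty)$ at which $Y^k\in K$. Stop when $\sigma_j\ge T_k$, and set all remaining factors equal to $1$. There are at most $T_k/t_-+1$ blocks.

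The $j$th factor of $Z$ is known at time $\sigma_{j+1}$. By \eqref{cons}, applied to the finitely many tests, its conditional expectation given $\F_{\sigma_j}$ is at least $1$ for large $k$. Successive conditioning gives (iii).

Let $s\in[b_k,T_k)$ lie in no block. Then either $Y^k_s\notin K$, or $s$ is within one mesh of the end of a block. The times of the second kind have total length $o(T_k)$, because the mesh tends to $0$ and $t_-$ is fixed. Finally, $U_i$ extends beyond $D_i$ by at most $t_+$. Since $b_k=o(T_k)$, this proves (ii). The case of reversed inequalities is identical.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bounds}}
Write $T=T_k$.

\textit{Step 1: The lower bound.} Let $a=\sum_{i\le n}p_ia_i$, and let $J^+(a_i)<\alpha_i<\infty$. In particular $|a_i|\le\|f\|_\infty$. Put $\alpha=\sum p_i\alpha_i$. Fix $r,\eta>0$, and choose $K$ as in \eqref{stab} with $M=\alpha+1$.

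Let $x\in K$. Since $J_x(a_i)<\alpha_i$, there is $t$ with $\PP_x(|A_t-a_i|<r)>e^{-\alpha_it}$. Let $\chi_i:\RR^m\to[0,1]$ be continuous, equal to $1$ within distance $r$ of $a_i$, and equal to $0$ beyond distance $2r$. Apply Lemma \ref{lem:block} to the tests $(t,e^{\alpha_it}\chi_i)$. Then
\[
Z\le\exp\Big(\sum_i\alpha_i|U_i|\Big)\le e^{\alpha T+o(T)} .
\]
If $Z>0$, then $|\int_{U_i}(f(Y^k_s)-a_i)\dd s|\le2r|U_i|$ for each $i$. If also $L^k(E\setminus K)\le\eta$, part (ii) of the lemma gives $|A^k-a|\le3r+2\|f\|_\infty\eta$ for large $k$. Therefore
\[
1\le\E Z\le e^{\alpha T+o(T)}\Big[\PP\big(|A^k-a|\le3r+2\|f\|_\infty\eta\big)+\PP\big(L^k(E\setminus K)>\eta\big)\Big].
\]
The second probability is negligible, by the choice of $M$. As $r$ and $\eta$ are arbitrary, $\liminf T^{-1}\log\PP(A^k\in G)\ge-\alpha$ for every open $G\ni a$. This is the lower bound with the convex hull of $J^+$. Taking the lower semicontinuous hull does not change infima over open sets, so it is also the lower bound with $(J^+)^{**}$.

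\textit{Step 2: The upper bound.} Let $\theta\in\RR^m$ and $\beta>(J^-)^*(\theta)$. Cover the ball $\{|a|\le\|f\|_\infty\}$ by finitely many small balls and use the definition of $J_x$. For each $x$ this gives
\[
\limsup_{t\to\infty}\frac1t\log\E_xe^{t\theta\cdot A_t}\le\sup_a\big(\theta\cdot a-J_x(a)\big)<\beta .
\]
Hence there is $t$ with $\E_xe^{t(\theta\cdot A_t-\beta)}<1$. Given $\eta$ and $M$, choose $K$ as in \eqref{stab}. Apply Lemma \ref{lem:block} to these tests, with $n=1$. Put $c=|\theta|\|f\|_\infty+|\beta|$, which does not depend on $K$. On the event $L^k(E\setminus K)\le\eta$,
\[
Z=\exp\int_{U_1}\big(\theta\cdot f(Y^k_s)-\beta\big)\dd s\ge\exp\big(T(\theta\cdot A^k-\beta-c\eta)-o(T)\big).
\]
Since $\E Z\le1$, for each $z\in\RR$ we get
\[
\PP(\theta\cdot A^k\ge z)\le e^{-T(z-\beta-c\eta)+o(T)}+e^{-MT+o(T)} .
\]
Let $k\to\infty$, and then $M\to\infty$, $\eta\to0$ and $\beta\downarrow(J^-)^*(\theta)$. We obtain
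\[
\limsup_k\frac1T\log\PP(\theta\cdot A^k\ge z)\le(J^-)^*(\theta)-z .
\]
Thus, if $\alpha<(J^-)^{**}(a)$, some neighborhood of $a$ has probability at most $e^{-\alpha T+o(T)}$. The values of $A^k$ lie in a fixed compact set. A finite covering gives the upper bound for closed sets, and (i) follows.

\textit{Step 3: Proof of (ii).} Choose $T_k\to\infty$ with
\[
\PP_y\big(|A_{T_k-1}-a|<1/k\big)\ge e^{-(J_y(a)+1/k)T_k}.
\]
Let $Y^k$ evolve as $X$ from $x$, except that at time $1$ it is moved to $y$ with probability $1/T_k$. This sequence is stable, and it satisfies \eqref{cons} with $\e_k=O(1/T_k)$. Every closed ball around $a$ has probability at least $e^{-J_y(a)T_k-o(T_k)}$. On a small enough ball, $\inf J_x>J_y(a)$ by lower semicontinuity. So the upper bound with $J_x$ fails. \qed

\subsection{Proof of Theorem \ref{thm:LDP}}
\textit{Step 1: Stability is equivalent to exponential tightness of $L^k$.} Compact subsets of $\cP(E)$ are tight, so exponential tightness implies \eqref{stab}. Conversely, assume stability and fix $M$. For each $j\ge1$ there is a compact $K_j$ with
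\[
\PP\big(L^k(E\setminus K_j)>1/j\big)\le e^{-(M+j)T_k}\quad\text{for all }k .
\]
Indeed, \eqref{stab} handles all but finitely many $k$. The others are handled by enlarging $K_j$, since each mean measure $\E L^k$ is tight. The set $\bigcap_j\{\nu:\nu(E\setminus K_j)\le1/j\}$ is compact. When $T_k\ge1$, the measure $L^k$ leaves it with probability at most $e^{-MT_k}$.

\textit{Step 2: Necessity.} In a Polish space, a sequence that satisfies the LDP with a good rate function is exponentially tight \cite[Exercise 4.1.10]{DZ}. By Step 1, the LDP for $L^k$ implies stability. In the same way, $X$ is stable from every initial state.

\textit{Step 3: Sufficiency.} For an observable $f$, put $I_f(a)=\inf\{I(\nu):\nu(f)=a\}$. By the contraction principle, $J_x=I_f$ for all $x$. By Theorem \ref{thm:bounds}(i), for every consistent and stable sequence, $L^k(f)$ satisfies the LDP with rate function $I_f^{**}$. Define the lower semicontinuous function
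\[
\tilde I(\nu)=\sup_fI_f^{**}(\nu(f)).
\]
The sets $\{\nu':|\nu'(f)-\nu(f)|<r\}$ form a neighborhood base at $\nu$. Hence $L^k$ satisfies the lower bound with $\tilde I$. If $\alpha<\tilde I(\nu)$, then one of these sets has probability at most $e^{-\alpha T_k+o(T_k)}$. This gives the upper bound for compact sets, and Step 1 extends it to closed sets.

So every consistent and stable sequence satisfies the LDP with the same rate function $\tilde I$. The process $X$ is such a sequence. Rate functions are unique, and therefore $\tilde I=I$. \qed

\subsection{Proof of Theorem \ref{thm:order}}
We use the classical comparison of a positive operator with a supersolution and a subsolution. Put $\lambda=e^{\ell\Lambda}$ and $\e=2\delta/\lambda$. By (a)--(c),
\[
\fQ(h+\e\cW)\le\lambda(h+\e\cW)+\e C_0\mathbf 1_B\le(\lambda+\e C_0^2)(h+\e\cW).
\]
Since $\cW\ge1$, it follows that $\fQ^n1\le\e^{-1}(\lambda+\e C_0^2)^n(h+\e\cW)$.

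Next let $g=h-\e\cW$. For small $\delta$ we have $g\ge1/(2C_0)$ on $B$. Also $g\le C_0^2/(4\e)$ everywhere, by (a). Again by (a)--(c),
\[
\fQ g\ge\lambda g-\e C_0\mathbf 1_B\ge\lambda g-2\e C_0^2g^+ .
\]
Since $\fQ g^+\ge\max(\fQ g,0)$, this gives $\fQ g^+\ge(\lambda-2\e C_0^2)g^+$. Hence
\[
\fQ^n1\ge4\e C_0^{-2}(\lambda-2\e C_0^2)^ng^+ .
\]
Take logarithms in both bounds at $x\in B$. Replacing $T$ by $\ell\lfloor T/\ell\rfloor$ changes the logarithm of the expectation by at most $2\|V\|_\infty$. The assertion follows. \qed

\section{Proof of the criterion for the numerical CLT}\label{sec:CLT}

The implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:CLT} is clear. We omit the index $k$.

\textit{Step 1: (ii) implies (iii).} Suppose that (iii) fails. Then there are measures $\nu$ for which $b=|\nu(f)|>0$ and $\e=\WW_1(\nu,\nu P)$ satisfy $\e/b\to0$. In particular $\e\to0$. Also $\e>0$, since otherwise $\nu=\mu$ and $b=0$. Put
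\[
n=\lceil1/\e\rceil,\qquad m=\lceil1/b\rceil,\qquad T=mn .
\]
Then $T\to\infty$ and $m/n\to0$.

Let $R$ be the kernel of an optimal coupling that carries $\nu P$ to $\nu$. The kernel $PR$ preserves $\nu$, and $\int\WW_1(PR(x,\cdot),P(x,\cdot))\,\nu(\dd x)\le\e$. Let $Y$ move according to $PR$, except that it is drawn afresh from $\nu$ at the times $0,n,2n,\dots$. Its local error is at most $\e+\operatorname{diam}(E)/n\le C\e$. Thus $\delta^2T\le Cm/n\to0$, and the sequence is admissible. By (ii),
\[
\frac Sn=\frac S{\sqrt T}\sqrt{\frac mn}\longrightarrow0\quad\text{in probability}.
\]
On the other hand, $S/n=Z_1+\dots+Z_m$, where the block averages $Z_j$ are independent and identically distributed, $|Z_j|\le\|f\|_\infty$, and $\E Z_j=\nu(f)$. Take $\theta=1/(2\|f\|_\infty)$. Since $\cos z\le1-z^2/3$ for $|z|\le1$,
\[
\big|\E e^{\mathrm i\theta S/n}\big|^2=\big(\E\cos\theta(Z_1-Z_1')\big)^m\le\big(1-\tfrac23\theta^2\operatorname{Var}Z_1\big)^m ,
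\]
where $Z_1'$ is an independent copy of $Z_1$. The left side tends to $1$, so $\operatorname{Var}(S/n)=m\operatorname{Var}Z_1\to0$. It follows that $\E S/n\to0$. This contradicts $|\E S/n|=mb\ge1$.

\textit{Step 2: (iii) implies (iv).} This is an analogue of the construction of sub-actions in ergodic optimization \cite{Mane}. Let $\mathcal U$ be the set of $C$-Lipschitz functions that vanish at a fixed point. It is compact and convex in $C(E)$. By Kantorovich duality and (iii),
\[
\max_{\nu\in\cP(E)}\min_{u\in\mathcal U}\nu(f-u+Pu)=\max_{\nu\in\cP(E)}\big(\nu(f)-C\,\WW_1(\nu,\nu P)\big)\le0 .
\]
The function $\nu(f-u+Pu)$ is continuous and affine in each variable. The minimax theorem therefore gives $u_+\in\mathcal U$ with $f\le u_+-Pu_+$. Applying this to $-f$ gives $u_-$.

\textit{Step 3: (iv) implies (i).} We use the usual martingale decomposition. For a Lipschitz function $u$, put $M(u)=\sum_{n<T}\big(u(Y_{n+1})-\E[u(Y_{n+1})|\F_n]\big)$. Telescoping gives
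\begin{equation}\label{dec}
\sum_{n<T}(u-Pu)(Y_n)=M(u)+r(u),\qquad\E|r(u)|\le2\|u\|_\infty+\operatorname{Lip}(u)\,\delta T=o(\sqrt T).
\end{equation}
With $w=u_+-u_-$ we have $0\le u_+-Pu_+-f\le w-Pw$. By \eqref{dec} for $w$, the sum of the middle function along $Y$ has expectation $o(\sqrt T)$. Hence $S=M(u_+)+o(\sqrt T)$ in $L^1$.

The increments of $M(u_+)$ are bounded. Let $\Gamma=P(u_+^2)-(Pu_+)^2$. The sum of their conditional variances differs from $\sum_{n<T}\Gamma(Y_n)$ by $O(\delta T)$ in $L^1$. By unique ergodicity and compactness, $j^{-1}\sum_{i<j}P^i\Gamma\to\mu(\Gamma)$ uniformly. So $\Gamma-\mu(\Gamma)$ is a uniform limit of functions $\varphi-P\varphi$ with $\varphi$ continuous, and we may take $\varphi$ Lipschitz. Now \eqref{dec} yields $T^{-1}\sum_{n<T}\Gamma(Y_n)\to\mu(\Gamma)$ in $L^1$. The martingale CLT \cite[Corollary 3.1]{HH} gives (i), with $v^2=\mu(\Gamma)$.

Finally, $u_+-Pu_+-f$ is continuous and nonnegative, and has $\mu$-integral zero. If $\mu$ has full support, it vanishes identically. \qed

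\appendix
\section{Proof of Theorem \ref{thm:NS}}\label{app}

We take $E=H^1$. For initial data in $H^1$, equation \eqref{NS} has a unique solution in $C([0,\infty);H^1)\cap L^2_{\rm loc}(0,\infty;H^2)$, and it is strong Markov; see \cite[Chapter 2]{KS}. Since $\operatorname{curl}B(u,v)=\operatorname{div}(u\operatorname{curl}v)$, Sobolev embedding gives
\begin{equation}\label{B}
\|B(u,v)\|_{-1}\le C\|u\|_1\|v\|_1,\qquad\|B(u,v)\|\le C\|u\|_1\|v\|_2 .
\end{equation}
All constants below are independent of the steps and the levels.

\textit{Step 1: Exponential moments and stability.} Put $a_n=\|u_n\|_1^2$ and $z_{n}=u_n+\sqrt{\tau_{n+1}}Q\xi_{n+1}$. Testing \eqref{scheme} with $-\Delta u_{n+1}$ gives
\begin{equation}\label{energy}
a_{n+1}+\|u_{n+1}-z_n\|_1^2+2\vk\tau_{n+1}\|u_{n+1}\|_2^2=\|z_n\|_1^2 .
\end{equation}
Expand the square on the right, and use the Cauchy--Schwarz inequality and the sub-Gaussian bound. For small $\gamma$, the conditional expectation of $\exp(\gamma(\|z_n\|_1^2-a_n))$ is at most $\exp(C\gamma^2\tau_{n+1}a_n+C\gamma\tau_{n+1})$. So there is $\gamma_0>0$ such that
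\begin{equation}\label{mgf}
\E\big[e^{\gamma\|z_n\|_1^2}\,\big|\,\F_{t_n}\big]\le\exp\big(\gamma(1+\vk\tau_{n+1})a_n+C\gamma\tau_{n+1}\big),\qquad0<\gamma\le\gamma_0 .
\end{equation}
Let $G_n=\sum_{j=1}^n\big(\vk\tau_j\|u_j\|_2^2+\|u_j-z_{j-1}\|_1^2\big)$. By \eqref{energy} and \eqref{mgf},
\[
\exp\gamma_0\Big(a_n-a_0+G_n+\vk\sum_{j=1}^n\tau_j\|u_j\|_2^2-\vk\sum_{j=0}^{n-1}\tau_{j+1}a_j-Ct_n\Big)
\]
is a supermartingale. For $j\ge1$ we have $\tau_{j+1}a_j\le\tau_j\|u_j\|_2^2$. The maximal inequality therefore yields
\begin{equation}\label{tail}
\PP\Big(\sup_n\,(a_n+G_n-Ct_n)\ge(1+\vk)a_0+s\Big)\le e^{-\gamma_0s},\qquad s\ge0 .
\end{equation}
It\^o's formula gives the same bound for \eqref{NS}, with $\|u(t)\|_1^2+\vk\int_0^t\|u\|_2^2\,\dd s$ in place of $a_n+G_n$.

The set $K_R=\{\|u\|_2\le R\}$ is compact in $H^1$. Up to time $T$, the scheme spends time at most $1+G_n/(\vk R^2)$ outside $K_R$, where $t_n$ is the last grid point in $[0,T]$. By \eqref{tail}, the scheme is stable along every sequence in (i) and (ii).

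The exact solution is stable for the same reason, so its occupation measures are exponentially tight in $\cP(H^1)$. The inclusion $\cP(H^1)\to\cP(H)$ is continuous and injective. By (Ea) and the inverse contraction principle \cite[Section 4.2.1]{DZ}, Assumption \ref{a2} holds in $\cP(H^1)$, with the restriction of $I$.

\textit{Step 2: A pathwise error bound.} Start the scheme at any grid time, which we relabel as $0$. Let $\tau$ be the largest subsequent step, and let $N$ be the current level. Fix a grid time $t$ in a bounded interval; constants may depend on that interval. Let $u$ solve \eqref{NS} with a Brownian motion $W$ that is coupled to the $\xi_j$ in any way. Put $\Sigma_n=\sum_{j\le n}\sqrt{\tau_j}\xi_j$ and
\begin{align*}
\rho&=\max_{t_n<t}\ \sup_{t_n\le s\le t_{n+1}}\big(|W(s)-\Sigma_n|+|W(s)-\Sigma_{n+1}|\big),\\
\cE&=1+\max_{t_n\le t}(a_n+G_n)+\sup_{s\le t}\|u(s)\|_1^2+\int_0^t\|u\|_2^2\,\dd s .
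\end{align*}
By \eqref{tail}, for all sufficiently small $\gamma>0$,
\begin{equation}\label{mom}
\E e^{\gamma\cE}\le C\exp\big(C\gamma(\|u_0\|_1^2+\|u(0)\|_1^2)\big).
\end{equation}
We claim that
\begin{equation}\label{err}
\|Y_t-u(t)\|+\|Y-u\|_{L^2(0,t;H^1)}\le Ce^{C\cE^{2/3}}\Big(\|u_0-u(0)\|+(1+\rho)^2\big(\sqrt\tau+N^{-1}+\rho\big)\Big).
\end{equation}

Let $v$ be the piecewise linear interpolation of $u_n-Q\Sigma_n$, and let $U=v+QW$. Put $Y^+=u_{n+1}$ on $[t_n,t_{n+1})$. On this interval,
\[
\|U-Y\|_1+\|U-Y^+\|_1\le C\big(\|u_{n+1}-z_n\|_1+\rho\big).
\]
Hence $U-Y$ and $U-Y^+$ have norm at most $C(\sqrt{\tau\cE}+\rho)$ in $L^2(0,t;H^1)$. Also $\sup\|U\|_1\le C(\sqrt\cE+\rho)$. By \eqref{scheme}, the function $U$ solves \eqref{NS} with the additional force
\[
F=\vk\Delta(Y^+-U)+B(U-Y,U)+B(Y,U-Y^+)+(1-\Pi_{N_{n+1}})B(Y,Y^+).
\]
Use the first bound in \eqref{B} for the two middle terms, and the second bound for the last term. This gives
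\[
\|F\|_{L^2(0,t;H^{-1})}\le C\cE(1+\rho)^2\big(\sqrt\tau+N^{-1}+\rho\big).
\]
The difference $w=U-u$ satisfies
\[
\tfrac12\tfrac{\dd}{\dd s}\|w\|^2+\vk\|w\|_1^2=-\langle w\cdot\nabla u,w\rangle+\langle F,w\rangle .
\]
As in \cite{HM}, we bound the nonlinear term with a subquadratic power of $u$:
\[
|\langle w\cdot\nabla u,w\rangle|\le\|\nabla u\|_{L^4}\|w\|^2_{L^{8/3}}\le C\|u\|_2\|w\|^{3/2}\|w\|_1^{1/2}\le\tfrac\vk4\|w\|_1^2+C\|u\|_2^{4/3}\|w\|^2 .
\]
Since $\int_0^t\|u\|_2^{4/3}\dd s\le C\cE^{2/3}$, Gronwall's lemma yields
\begin{equation}\label{gron}
\sup_{s\le t}\|w\|+\|w\|_{L^2(0,t;H^1)}\le Ce^{C\cE^{2/3}}\big(\|w(0)\|+\|F\|_{L^2(0,t;H^{-1})}\big).
\end{equation}
Together with $\|Y_t-U(t)\|\le C\rho$, this proves \eqref{err}. With $F=0$, estimate \eqref{gron} applies to two exact solutions driven by the same noise. This verifies the continuity in Assumption \ref{a1}.

\textit{Step 3: Proof of (i) and (ii).} Take $u(0)=u_0$ in a compact subset of $H^1$. By \eqref{mom}, the variables $\cE$ are uniformly tight. Along any sequence of starting times and grids with $\tau\to0$, the invariance principle and Skorokhod's representation provide couplings with $\rho\to0$ in probability. If also $N\to\infty$, then \eqref{err} shows that $Y-u\to0$ in $L^2(0,t;H^1)$ in probability, uniformly in the initial state.

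This gives \eqref{cons} at deterministic grid times, and hence at grid-valued stopping times. In case (i) take $b_k=0$. In case (ii) let $b_k$ be the first grid point after $\sqrt{T_k}$. Theorem \ref{thm:LDP} and Step 1 now give (i) and (ii).

\textit{Step 4: Proof of (iii).} We check the hypotheses of Theorem \ref{thm:order}, with
\[
E^\Delta=H_N,\qquad\ell=\tau\lceil1/\tau\rceil,\qquad\cW(y)=e^{\gamma_0\|y\|_1^2},\qquad\Lambda=\Lambda(V),
\]
and with $h$ from (Eb).

By \eqref{energy}, $(1+2\vk\tau)a_{n+1}\le\|z_n\|_1^2$. So \eqref{mgf} gives, for some $c>0$ and all $\gamma\le\gamma_0$,
\[
\E[e^{\gamma a_{n+1}}|\F_{t_n}]\le\exp(\gamma e^{-c\tau}a_n+C\tau).
\]
Iterating, we obtain $\fQ\cW\le C\cW^{e^{-c}}$. Hence (b) holds with $B=\{y\in H_N:\|y\|_1\le R\}$, for some $R\ge\|x\|_1$ that does not depend on $\tau$ or $N$. Closed balls of $H^1$ are compact in $H$, and $h$ is continuous, positive and of polynomial growth. So (a) holds, with $C_0$ independent of $\tau$ and $N$.

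It remains to prove (c). Divide the bound in (Ec) by $e^{t\Lambda}$, let $t\to\infty$, and use (Eb). For each $\gamma>0$ we get
\[
|h(y)-h(y')|\le C_\gamma e^{\gamma(\|y\|_1^2+\|y'\|_1^2)}\|y-y'\|_1 .
\]
We can replace the last norm by the norm of $H$. To see this, write $h=\int_0^1e^{-s\Lambda}\fP_sh\,\dd s$. Let $w$ be the difference of the solutions started at $y$ and $y'$ with the same noise, and let $\cE$ be the sum of their energies as in Step 2. The preceding bound and the Lipschitz property of $V$ give
\[
|h(y)-h(y')|\le C_\gamma\,\E\Big[e^{\gamma\cE}\int_0^1\|w(s)\|_1\dd s\Big].
\]
Now use \eqref{gron}, \eqref{mom} and the inequality $e^{C\cE^{2/3}}\le C_\gamma e^{\gamma\cE}$. Since $\gamma$ is arbitrary, we conclude that for each $\gamma>0$,
\begin{equation}\label{hlip}
|h(y)-h(y')|\le C_\gamma e^{\gamma(\|y\|_1^2+\|y'\|_1^2)}\|y-y'\| .
\end{equation}

Apply the Koml\'os--Major--Tusn\'ady theorem \cite{KMT} to each coordinate of the walk, and add the oscillation of $W$ over single steps. This gives a coupling on $[0,\ell]$ with $\|\rho\|_{L^p}\le C_p\sqrt\tau|\log\tau|$ for all $p$. Start the scheme and the solution at the same $y\in H_N$. By \eqref{hlip} and \eqref{err},
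\begin{align*}
|\fQ h(y)-\fP h(y)|&\le C_\gamma\,\E\Big[e^{\gamma\cE}\big(\|Y_\ell-u(\ell)\|+\|Y-u\|_{L^2(0,\ell;H^1)}\big)\Big]\\
&\le C_\gamma\,\E\Big[e^{2\gamma\cE}(1+\rho)^2\big(\sqrt\tau+N^{-1}+\rho\big)\Big].
\end{align*}
Choose $\gamma$ small, and use the Cauchy--Schwarz inequality and \eqref{mom}. The right side is then at most $C(\sqrt\tau|\log\tau|+N^{-1})\cW(y)$. This is (c). Since $\Pi_Nx\in B$, Theorem \ref{thm:order} gives (iii). \qed

\end{document}
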